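\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sd}{\circ\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}_1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\text{-var}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\Li}{L^{\infty-}}
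\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A Stratonovich-Skorohod integral formula for Gaussian\\ rough paths in the full range $\rho<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ solve a rough differential equation driven by the canonical lift of a Gaussian process $X$. Cass and Lim computed the difference between the rough and Skorohod integrals of $Y$ when the covariance of $X$ has finite 2D $\rho$-variation with $\rho<\frac32$, and later for a class of Volterra processes with $\rho<2$. We prove their formula for every $\rho<2$, with no further assumption on the covariance. The correction terms are Riemann-Stieltjes integrals, which converge in every $L^r(\Omega)$ along arbitrary deterministic partitions. For fractional Brownian motion with $\frac14<H\le\frac13$ we show that the two-dimensional term is an explicit principal value but in general not a pathwise Young-Stieltjes integral, which answers a question of Cass and Lim. The proof rests on a tail estimate of Cass-Litterer-Lyons type which does not require complementary Young regularity of the Cameron-Martin space.
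\end{abstract}

\section{Introduction}

Differential equations with Gaussian forcing are a standard model for systems whose noise has memory. Let $X=(X^1,\dots,X^d)$ be a continuous centered Gaussian process with independent components. If its covariance has finite 2D $\rho$-variation for some $\rho<2$, then $X$ has a canonical geometric rough path lift $\bX$ \cite{cq,fv10a}. This gives a meaning to the rough differential equation (RDE)
\begin{equation}\label{rde}
\dd Y_t=\sum_{a=1}^dV_a(Y_t)\sd\bX^a_t,\qquad Y_0=y_0\in\R^e,
\end{equation}
and to integrals of functions of $Y$ against $\bX$. These integrals obey the ordinary chain rule, but even their mean is hard to compute. The Skorohod integral $\delta^X$, on the other hand, is centered and satisfies a duality formula. It is therefore useful to be able to pass from one integral to the other. For Brownian motion $B$ and $e=d$, this is done by the classical identity
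\[
\int_0^T\ip{Y_t}{\sd B_t}=\int_0^T\ip{Y_t}{\dd B_t}+\frac12\int_0^T\operatorname{tr}[V(Y_t)]\,\dd t .
\]
For integrands of the form $\nabla F(X_t)$, the corresponding identity is known for very general Gaussian processes; see \cite{amn,hjt,liu}.

The first formula for RDE solutions is due to Cass and Lim \cite{cl1}. They assume that the components of $X$ have a common covariance $R$, that $\rho<\frac32$, that $V\in\mathcal C^6_b$, and that
\begin{equation}\label{clcond}
\|R(t,\cdot)-R(s,\cdot)\|_{\rho\var;[0,T]}\le C|t-s|^{1/\rho}.
\end{equation}
Song and Tindel \cite{st} extended the formula to Malliavin differentiable controlled integrands, again for $p$-rough paths with $p<3$ and under \eqref{clcond}. Related results on symmetric integrals are in \cite{or}. In the range $\frac32\le\rho<2$, the best result we know of is the second paper of Cass and Lim \cite{cl2}. There $X$ is a Volterra process whose kernel satisfies pointwise bounds, and a version of \eqref{clcond} is assumed. So is \emph{complementary Young regularity}: the Cameron-Martin space must embed into the paths of finite $q$-variation, with $\frac1p+\frac1q>1$. The two-dimensional correction term is identified there as an $L^2$ limit of a sequence of approximating sums, and the introduction of \cite{cl2} leaves open whether it is a Young-Stieltjes integral.

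We show that the hypothesis under which $\bX$ is constructed is already enough. Write $R_a$ for the covariance of $X^a$, put $R_a(t)=R_a(t,t)$, and let $J_t$ be the Jacobian of $y_0\mapsto Y_t$.

\begin{theorem*}
Let $X$ be a continuous centered Gaussian process with independent components and $X_0=0$. Assume that each $R_a$ has finite 2D $\rho$-variation, where $1\le\rho<2$. Let $k=\lfloor2\rho\rfloor+1$ and $V_a\in\mathcal C^k_b(\R^e;\R^e)$. Let $f\in\mathcal C^{k+1}(\R^e;\R^d)$ have derivatives of polynomial growth. Then $f(Y)$ is Skorohod integrable and, almost surely,
\begin{equation}\label{main}
\begin{split}
\int_0^T\ip{f(Y_t)}{\sd\bX_t}&=\delta^X(f(Y))+\frac12\sum_{a=1}^d\int_0^T\ip{\nabla f_a(Y_t)}{V_a(Y_t)}\dd R_a(t)\\
&\quad+\sum_{a=1}^d\int_{[0,T]^2}\Theta_a(s,t)\,\dd R_a(s,t),
\end{split}
\end{equation}
where
\begin{equation}\label{theta}
\Theta_a(s,t)=\one_{[0,t)}(s)\ip{\nabla f_a(Y_t)}{J_tJ_s^{-1}V_a(Y_s)-V_a(Y_t)}.
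\end{equation}
The integrals against $R_a$ are the limits, in every $L^r(\Omega)$ with $r<\infty$, of their Riemann-Stieltjes sums along arbitrary deterministic partitions with vanishing mesh. If $\rho<\frac32$, they are also pathwise Young-Stieltjes integrals.
\end{theorem*}

Taking $e=d$, $f(y)=y$ and $R_a=R$ gives the formula of \cite{cl1}. For $\rho<\frac32$, condition \eqref{clcond} is dropped and $\mathcal C^6_b$ is lowered to $\mathcal C^3_b$, the usual assumption for well-posedness of \eqref{rde}. The main gain is for $\frac32\le\rho<2$, where we need neither a Volterra representation nor complementary Young regularity. The latter can indeed fail; see Remark \ref{example}. The bound $\rho<2$ cannot be relaxed, because the piecewise-linear approximations of the L\'evy area of fractional Brownian motion do not converge for $H=\frac14$, that is, for $\rho=2$ \cite{cq}.

The threshold $\frac32$ in the last sentence of the theorem is also sharp. For fractional Brownian motion with $\frac14<H\le\frac13$, Theorem \ref{fbm2} shows that the two-dimensional term does not exist as a pathwise Young-Stieltjes integral, unless a certain combination of Lie brackets vanishes along the whole solution. Thus the question in \cite{cl2} has a negative answer pathwise and a positive answer in $L^r(\Omega)$.

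The proof has three ingredients. The first is the integrability of $J$. Cass, Litterer and Lyons \cite{cll} obtained it from Gaussian isoperimetry (see also \cite{fr}), using Young integration to translate a rough path $x$ by a Cameron-Martin path $h$. We keep their scheme but estimate the translation differently. The iterated integrals which contain $h$ once are linear in $h$, so they are bounded by averages in which $h$ is replaced by an independent copy of the noise. Those which contain $h$ at least twice have order $\frac4p>1$, and are then controlled by Chen's identity.

The second ingredient is Inahama's device \cite{ina} of computing Malliavin norms with independent copies of $X$. It expresses $\int\langle f(Y),\sd\bX\rangle-\delta^X(f(Y))$ as the conditional expectation of an iterated rough integral. Only first Malliavin derivatives occur, which explains the weaker assumption on $V$.

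The third ingredient identifies this conditional expectation. We approximate a Riemann sum by an integral against an interpolation of the independent copy, so that the continuity theorem of Friz and Victoir applies. A double sum over two different partitions involves two correlated interpolations, which that theorem does not cover. We reduce it to a fourfold iterated integral, no proper consecutive part of which contains both.

Section 2 collects notation and the results we quote. Section 3 proves the tail estimate, which may be of independent interest. Section 4 constructs the correction terms and Section 5 treats the Skorohod integral. The conversion formula and its application to fractional Brownian motion are in Section 6.

\section{Preliminaries}

We fix $T>0$ and $p\in(2,4)$, and put $k=\lfloor p\rfloor+1$. The value of the constant $C$ may change between occurrences. The class $\mathcal C^n_b$ (resp.\ $\mathcal C^n_\pol$) consists of the $\mathcal C^n$ functions whose derivatives of orders $0,\dots,n$ are bounded (resp.\ of polynomial growth).

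For a path $z$ and $\Delta=[s,t]$ we write $z_\Delta=z_{s,t}=z_t-z_s$. The intervals of a partition $\pi=\{t_i\}$ of $[0,T]$ are $\Delta_i=[t_i,t_{i+1}]$, and its mesh is $\|\pi\|$. A tagged partition carries in addition points $\xi_i\in\Delta_i$. Partitions and tags are deterministic, except in pathwise statements.

Convergence, or boundedness, \emph{in $\Li$} means convergence, or boundedness, in $L^r(\Omega)$ for all $r<\infty$. A sequence which is bounded in $\Li$ and converges in probability converges in $\Li$.

\subsection{Rough paths, $p$-variation topology and controls}

We follow \cite{fvbook}. The step-$\lfloor p\rfloor$ signature of a Lipschitz path $z$ is denoted by $S(z)$. The group $G^{\lfloor p\rfloor}(\R^m)$ carries the Carnot-Carath\'eodory norm, which is equivalent to $\max_l|g^l|^{1/l}$. Geometric $p$-rough paths are the limits of such signatures in the metric $d_{p\var}$. For a geometric $p$-rough path $\bz$, the function $\|\bz\|^p_{p\var;[s,t]}$ is a control: it is continuous, super-additive and zero on the diagonal. We omit the interval when it is $[0,T]$.

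For a two-parameter function $F$ and $q>0$, put $\|F\|^q_{q\var;[s,t]}=\sup\sum_i|F_{t_i,t_{i+1}}|^q$, the supremum being over partitions of $[s,t]$. The levels of $\bz$ satisfy
\[
\|\bz^l\|_{\frac pl\var;[s,t]}\le C\|\bz\|^l_{p\var;[s,t]},\qquad l=1,2,3,
\]
and convergence in $d_{p\var}$ implies convergence of the $l$-th level in $\frac pl$-variation. If $p<3$, the third level is the one given by Lyons' extension theorem; see \cite[Chapters 8 and 9]{fvbook}.

\begin{definition}
$M(\bz)$ is the least number of intervals in a partition of $[0,T]$ such that $\|\bz\|_{p\var;\Delta_i}\le1$ for all $i$.
\end{definition}

The triangle inequality and super-additivity give
\begin{equation}\label{Mbounds}
\|\bz\|_{p\var}\le M(\bz)\le1+\|\bz\|^p_{p\var}.
\end{equation}
Moreover, if $\bz_n\to\bz$ in $d_{p\var}$, then
\begin{equation}\label{Msemi}
M(\bz)\le\liminf_nM(\bz_n)\le\limsup_nM(\bz_n)\le2M(\bz).
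\end{equation}
For the first inequality, pass to a subsequence along which the optimal partitions converge, and use the continuity of the control of $\bz$. For the last, split each interval of an optimal partition for $\bz$ in two.

The next lemma is Young's classical argument \cite{young}.

\begin{lemma}\label{sew}
Let $F_{u,v}$, $s\le u\le v\le t$, satisfy $F_{u,v}=O(|v-u|^2)$ and
\[
|F_{u,v}-F_{u,w}-F_{w,v}|\le\omega(u,v)^\theta,\qquad u\le w\le v,
\]
where $\theta>1$ and $\omega\ge0$ is super-additive. Then $|F_{s,t}|\le C_\theta\,\omega(s,t)^\theta$.
\end{lemma}

\begin{proof}
A partition of $[s,t]$ into $n\ge2$ intervals has a point whose removal changes $\sum_iF_{t_i,t_{i+1}}$ by at most $(2\omega(s,t)/(n-1))^\theta$. Remove all interior points in turn. Then let the mesh of the initial partition tend to zero, so that the initial sum vanishes.
\end{proof}

\subsection{Gaussian rough paths}

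For $Q:[0,T]^2\to\R$, let $Q(\Delta\times\Delta')$ be the rectangular increment. The 2D $\sigma$-variation is given by $\|Q\|_\sigma^\sigma=\sup\sum_{i,j}|Q(\Delta_i\times\Delta_j')|^\sigma$, where the supremum is over pairs of partitions. By \cite[Theorem 1]{fv11}, if $Q$ is continuous, $\|Q\|_\sigma<\infty$ and $\sigma'>\sigma$, then the $\sigma'$-variation of $Q$ is dominated by a 2D control of total mass at most $C\|Q\|_\sigma^{\sigma'}$. In particular,
\begin{equation}\label{rect}
\sum_i|Q(E_i)|^{\sigma'}\le C\|Q\|_\sigma^{\sigma'}
\end{equation}
for all finite families of rectangles $E_i$ with disjoint interiors.

Let $\G(\sigma,K)$ be the class of continuous centered Gaussian processes which start at $0$ and have independent components, each with a covariance of 2D $\sigma$-variation at most $K$. Let $\G$ be the union of these classes over $1\le\sigma<\frac p2$ and $K<\infty$.

\begin{definition}
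Let $Z^n,Z\in\G$ be $\R^m$-valued. We say that $Z^n\to Z$ \emph{admissibly} if the following hold.
\begin{enumerate}
\item[(a)] For each $n$, $(Z^n,Z)$ is Gaussian and the pairs $(Z^{n,a},Z^a)$, $1\le a\le m$, are independent.
\item[(b)] For some $\sigma<\frac p2$, the covariances and cross-covariances of these pairs are bounded in 2D $\sigma$-variation, uniformly in $n$.
\item[(c)] $\sup_t\E|Z^n_t-Z_t|^2\to0$.
\end{enumerate}
\end{definition}

In view of the result of \cite{fv11} just quoted, the following is contained in \cite[Theorems 15.33 and 15.37]{fvbook}.

\begin{theorem}[Friz-Victoir]\label{FV}
Let $1\le\sigma<\frac p2$. Every $\R^m$-valued $Z\in\G(\sigma,K)$ has a canonical lift to a geometric $p$-rough path $\bZ$, which equals $S(Z)$ if $Z$ has Lipschitz paths. For all $r<\infty$ we have $\E\|\bZ\|_{p\var}^r\le C(r,p,\sigma,K,m)$. If $Z^n\to Z$ admissibly, then $d_{p\var}(\bZ^n,\bZ)\to0$ in probability.
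\end{theorem}

An \emph{interpolation} of a process $W$ along $\pi$ is a process of the form
\[
t\mapsto\sum_iW_{\Delta_i}\frac{|I_i\cap[0,t]|}{|I_i|},
\]
where the \emph{windows} $I_i\subset\Delta_i$ are deterministic closed intervals of positive length. The choice $I_i=\Delta_i$ gives the piecewise-linear approximation $W^\pi$.

\begin{lemma}\label{interp}
Let $W\in\G(\sigma,K)$ be real-valued, with $\sigma<\frac p2$. Let each of $W'$ and $W''$ be either $W$ or an interpolation of $W$, and put $Q(s,t)=\E[W'_sW''_t]$.
\begin{enumerate}
\item[(i)] We have $\|Q\|_\sigma\le9K$. Interpolations along partitions with vanishing mesh converge admissibly to $W$.
\item[(ii)] For $\sigma'>\sigma$, the paths $t\mapsto Q(t,t)$ and $t\mapsto Q([0,t]\times[t,T])$ have $\sigma'$-variation at most $C_{\sigma,\sigma'}K$.
\end{enumerate}
\end{lemma}

The proof is routine and is given in the Appendix.

\subsection{Malliavin calculus}

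From now on, $X\in\G$ is $\R^d$-valued. Let $\HH$ be the Hilbert space generated by the $\R^d$-valued step functions, with
\[
\ip{\one_{[0,s)}e_a}{\one_{[0,t)}e_b}_{\HH}=\delta_{ab}R_a(s,t).
\]
The map $\one_{[0,t)}e_a\mapsto X^a_t$ extends to an isonormal process $h\mapsto X(h)$. We write $\D$, $\delta^X$ and $\mathbb D^{1,r}$ for the associated derivative, divergence and Sobolev spaces, and $\one_{\Delta_i}$ for $\one_{[t_i,t_{i+1})}$. We use two facts from \cite[Sections 1.3 and 1.5]{nualart}. The operator $\delta^X$ is continuous from $\mathbb D^{1,r}(\HH)$ to $L^r(\Omega)$ for $1<r<\infty$, and
\begin{equation}\label{ibp}
\delta^X(Fh)=FX(h)-\ip{\D F}{h}_{\HH},\qquad F\in\mathbb D^{1,2},\ h\in\HH.
\end{equation}

Let $\tilde X$ and $\hat X$ be independent copies of $X$. Let $\tilde X\otimes\hat X$ be the isometry from $\HH\otimes\HH$ into $L^2$ which sends $g\otimes h$ to $\tilde X(g)\hat X(h)$. We apply the three isometries $\tilde X$, $\hat X$ and $\tilde X\otimes\hat X$ to $X$-measurable arguments. For $r\ge2$, Jensen's inequality conditional on $X$ gives
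\begin{equation}\label{doubling}
\|F\|_{\mathbb D^{1,r}}\le\|F\|_{L^r}+\|\tilde X(\D F)\|_{L^r},\qquad
\|u\|_{\mathbb D^{1,r}(\HH)}\le\|\hat X(u)\|_{L^r}+\|(\tilde X\otimes\hat X)(\D u)\|_{L^r}.
\end{equation}

\subsection{Rough integration and rough differential equations}

Fix $y_0\in\R^e$ and $V_1,\dots,V_d\in\mathcal C^k_b(\R^e;\R^e)$. Let $z=(x,w)$ be a Lipschitz path starting at $0$, where $x$ is $\R^d$-valued and $w$ is an auxiliary path, possibly absent. Let $y$ and $J$ solve
\[
\dd y=\sum_aV_a(y)\,\dd x^a,\qquad\dd J=\sum_a\nabla V_a(y)J\,\dd x^a,
\]
starting from $y_0$ and the identity matrix.

\begin{definition}
Start from $\Gamma=(z,y,J,J^{-1})$. Finitely many times, adjoin to the current path $\Gamma$ a path of the form $c+\int_0^\cdot F(\Gamma)\,\dd\Gamma$, where $c$ is a constant and $F\in\mathcal C^{k-1}_\pol$. Any collection of coordinates of the result, viewed as a function of $z$, is said to be \emph{generated by $z$}.
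\end{definition}

Finitely many generated paths together form a generated path. If $\Gamma$ is generated by $z$ and $F\in\mathcal C^k_\pol$, then so is $F(\Gamma)$, by the chain rule.

\begin{proposition}\label{tame}
If $\Gamma$ is generated by $z$, then $S(z)\mapsto S(\Gamma(z))$ extends to a continuous map $\bG$ between spaces of geometric $p$-rough paths, and
\begin{equation}\label{tamebound}
\|\bG(\bz)\|_{p\var;[s,t]}\le\exp\big(CM(\bz)\big)\,\|\bz\|_{p\var;[s,t]},\qquad0\le s\le t\le T.
\end{equation}
\end{proposition}

This deterministic statement is essentially known \cite{cll,fr,ina}; a proof is included in the Appendix. We write $\Gamma(\bz)$ for the path underlying $\bG(\bz)$. For $Z=(X,W)\in\G$ we say that $\Gamma(\bZ)$ is generated by $Z$, and we denote the integrals in its construction by $\int\cdot\sd$. These are the usual RDE solutions and rough integrals, since those too are continuous in the driver and classical for Lipschitz drivers.

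\begin{remark}\label{consistent}
By Theorem \ref{FV} and Lemma \ref{interp}, $\bG(\bZ)$ is the limit in probability of $S(\Gamma(Z^\pi))$. Hence the identities of ordinary calculus pass to generated paths. If $W$ has Lipschitz paths, then integrals against $W$ are Riemann-Stieltjes integrals. Indeed, the integrands converge uniformly, while $W^\pi\to W$ uniformly with bounded Lipschitz constants.
\end{remark}

\section{Integrability without complementary Young regularity}

\begin{theorem}\label{tail}
Let $1\le\sigma<\frac p2<2$. There are constants $c,C>0$, depending only on $p,\sigma,K$ and $m$, such that every $\R^m$-valued $Z\in\G(\sigma,K)$ satisfies
\[
\Prob[M(\bZ)>n]\le C\exp\big(-c\,n^{4/p}\big),\qquad n\ge1.
\]
\end{theorem}

\begin{proof}
The piecewise-linear approximations of $Z$ belong to $\G(\sigma,9K)$, and their lifts converge to $\bZ$ almost surely along a subsequence. By \eqref{Msemi} and Fatou's lemma, we may therefore assume that $Z$ is piecewise linear on a fixed partition. We can then take $Z=\Lambda\zeta$, where $\zeta$ is a standard Gaussian vector in some $\R^N$ and $\Lambda$ is a linear map from $\R^N$ to the piecewise-linear paths. No constant below depends on $N$ or on the partition.

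\medskip\noindent\emph{Step 1: two linear estimates.} If $L$ is a linear map from $\R^N$ to a Euclidean space, then
\begin{equation}\label{lin}
|Lv|\le\sqrt{\pi/2}\;|v|\;\E|L\zeta|.
\end{equation}
Indeed, for a unit vector $u$ we have $\ip{u}{Lv}\le|v||L^*u|=\sqrt{\pi/2}\,|v|\,\E|\ip{u}{L\zeta}|$.

We also need the Cameron-Martin embedding of \cite{fv10a},
\begin{equation}\label{CM}
\|\Lambda v\|_{\frac p2\var}\le\|\Lambda v\|_{\sigma\var}\le C\sqrt K\,|v|.
\end{equation}
To see it, fix a component $a$, a partition, and $(\beta_i)$ in the unit ball of the dual of $\ell^\sigma$. By the Cauchy-Schwarz and H\"older inequalities,
\[
\sum_i\beta_i(\Lambda v)^a_{\Delta_i}=\E\Big[\ip v\zeta\sum_i\beta_iZ^a_{\Delta_i}\Big]\le|v|\Big(\sum_{i,j}\beta_i\beta_j\E[Z^a_{\Delta_i}Z^a_{\Delta_j}]\Big)^{1/2}\le|v|\sqrt K.
\]

\noindent\emph{Step 2: an averaged control.} For a fixed piecewise-linear path $x$ in $\R^m$, put
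\[
\omega_x(s,t)=\E\,\|S(x,Z)\|^p_{p\var;[s,t]}.
\]
This is a control. Its continuity follows by dominated convergence, since the $p$-variation of a signature is at most the length of the path. The mean of $\omega_{\Lambda w}(0,T)$ over a standard Gaussian $w$ is $\E\|S(Z',Z)\|^p_{p\var}$, where $Z'$ is an independent copy of $Z$. By Theorem \ref{FV} it is at most a constant $C_0$. Thus the set
\[
\mathcal A=\{w\in\R^N:\omega_{\Lambda w}(0,T)\le2C_0\},
\]
which is closed by Fatou's lemma, has Gaussian measure at least $\frac12$.

\medskip\noindent\emph{Step 3: translation.} Let $r\ge1$, $w\in\mathcal A$ and $|v|\le r$. Put $x=\Lambda w$ and $h=\Lambda v$, and consider the control
\[
\omega(s,t)=r^{p/2}\omega_x(s,t)+\|h\|^{p/2}_{\frac p2\var;[s,t]}.
\]
By \eqref{CM}, $\omega(0,T)\le Cr^{p/2}$. We claim that, for some $C_1\ge1$,
\begin{equation}\label{claim}
\|S(x+h)\|^p_{p\var;[s,t]}\le C_1\,\omega(s,t)\qquad\text{whenever }\omega(s,t)\le1.
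\end{equation}

For a word $\mathsf w$ in the letters $x$ and $h$, let $I^{\mathsf w}$ be the corresponding tensor-valued iterated integral. The $l$-th level of $S(x+h)$ is the sum of $I^{\mathsf w}$ over the words of length $l$. Write $\lambda=\omega(s,t)^{1/p}\le1$, and note that $\omega_x(s,t)^{1/p}\le r^{-1/2}\lambda$. It suffices to show that $|I^{\mathsf w}_{s,t}|\le C\lambda^l$ for all words of length $l\le\lfloor p\rfloor\le3$ and all such intervals $[s,t]$.

\begin{enumerate}
\item[(a)] If $\mathsf w$ does not contain $h$, then $I^{\mathsf w}$ is a block of $S(x,Z)$. Hence $|I^{\mathsf w}_{s,t}|\le C\omega_x(s,t)^{l/p}\le C\lambda^l$.

\item[(b)] For $\mathsf w=h$, the definition of $\omega$ gives the stronger bound $|h_{s,t}|\le\lambda^2$.

\item[(c)] Suppose that $l\ge2$ and that $\mathsf w$ contains $h$ exactly once. Then $I^{\mathsf w}_{s,t}$ is linear in $v$, and replacing $v$ by $\zeta$ turns it into a block of the $l$-th level of $S(x,Z)$. By \eqref{lin} and Jensen's inequality, using $l\le p$,
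\[
|I^{\mathsf w}_{s,t}|\le Cr\,\E\|S(x,Z)\|^l_{p\var;[s,t]}\le Cr\,\omega_x(s,t)^{l/p}\le Cr^{1-l/2}\lambda^l\le C\lambda^l.
\]

\item[(d)] For $\mathsf w=hh$ and $s\le u\le t$, Chen's identity and (b) give
\[
|I^{hh}_{s,t}-I^{hh}_{s,u}-I^{hh}_{u,t}|=|h_{s,u}\otimes h_{u,t}|\le\omega(s,t)^{4/p}.
\]
The same holds on every subinterval of $[s,t]$. Since $\frac4p>1$, Lemma \ref{sew} yields $|I^{hh}_{s,t}|\le C\lambda^4$.

\item[(e)] Finally, let $\mathsf w=\mathsf w_1\mathsf w_2\mathsf w_3$ contain $h$ at least twice. Then
\[
I^{\mathsf w}_{s,t}-I^{\mathsf w}_{s,u}-I^{\mathsf w}_{u,t}=I^{\mathsf w_1}_{s,u}\otimes I^{\mathsf w_2\mathsf w_3}_{u,t}+I^{\mathsf w_1\mathsf w_2}_{s,u}\otimes I^{\mathsf w_3}_{u,t}.
\]
Consider either product. If its single letter is $h$, it is at most $C\lambda^2\lambda^2$ by (b), (c) and (d). If its single letter is $x$, the other factor is $I^{hh}$, and it is at most $C\lambda\lambda^4$. Lemma \ref{sew} again gives $|I^{\mathsf w}_{s,t}|\le C\lambda^4$.
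\end{enumerate}

This proves \eqref{claim}. Now cut $[0,T]$ into at most $1+C_1\omega(0,T)$ intervals on each of which $\omega\le1/C_1$. We obtain
\[
M(S(x+h))\le C_2\,r^{p/2}.
\]

\noindent\emph{Step 4: isoperimetry.} By the Gaussian isoperimetric inequality \cite{borell}, $\zeta$ lies within distance $r$ of $\mathcal A$ with probability at least $1-\exp(-r^2/2)$. Hence $\Prob[M(\bZ)>C_2r^{p/2}]\le\exp(-r^2/2)$ for all $r\ge1$, and the theorem follows.
\end{proof}

\begin{remark}
The same tail bound holds for the greedy count $N_\beta$ of \cite{cll}, with constants depending also on $\beta$. Indeed, $N_\beta(\bZ)$ is at most the value of $M$ at the lift of $(2/\beta)^{1/p}Z$.

As $p\downarrow2\sigma$, the exponent $\frac4p$ tends to $\frac2\sigma$, and no larger exponent is possible uniformly over $\G(\sigma,1)$. To see this, multiply a zigzag with $n$ monotone pieces of height $n^{-1/\sigma}$ by a standard normal variable $\zeta$. For the resulting process, $M>n$ whenever $|\zeta|>n^{1/\sigma}$.
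\end{remark}

\begin{corollary}\label{transfer}
Let $\Gamma$ be a generated path, and let $Z^n\to Z$ admissibly. Then $\bG(\bZ^n)\to\bG(\bZ)$ in probability, $\|\bG(\bZ^n)\|_{p\var}$ is bounded in $\Li$, and
\[
\sup_t|\Gamma_t(\bZ^n)-\Gamma_t(\bZ)|\to0\quad\text{in }\Li.
\]
In particular, $\sup_t(|J_t|+|J_t^{-1}|)$ has moments of all orders for every $X\in\G$.
\end{corollary}

\begin{proof}
Convergence in probability follows from Theorem \ref{FV} and Proposition \ref{tame}. Since $\frac4p>1$, Theorem \ref{tail} shows that $\exp(CM(\bZ^n))$ is bounded in $\Li$ for every $C$. Now apply \eqref{tamebound} and \eqref{Mbounds}.
\end{proof}

\section{Riemann sum approximation to the correction terms}

\subsection{Integration against an independent process}

\begin{proposition}\label{riem}
Let $X,U,W\in\G$ be independent, where $W$ is real-valued and $U$ may be absent. Let $\phi$ and $\psi$ be generated by $(X,U)$, with values in the same Euclidean space. As $\|\pi\|\to0$, the following limits hold in $\Li$, the first for any choice of tags:
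\begin{gather}
\sum_i\phi_{\xi_i}W_{\Delta_i}\to\int_0^T\phi_t\sd W_t,\label{riem1}\\
\sum_{i<j}\ip{\phi_{t_i}}{\psi_{t_j}}W_{\Delta_i}W_{\Delta_j}+\frac12\sum_j\ip{\phi_{t_j}}{\psi_{t_j}}W_{\Delta_j}^2\to\mathcal I(\phi,\psi;W),\label{riem2}
\end{gather}
where
\[
\mathcal I(\phi,\psi;W):=\int_0^T\ip{\int_0^t\phi_s\sd W_s}{\psi_t}\sd W_t.
\]
\end{proposition}

\begin{proof}
Take a sequence of tagged partitions $\pi_n$ with vanishing mesh; for \eqref{riem2}, take $\xi_i=t_i$. Let $W^{n,\varepsilon}$ be an interpolation of $W$ along $\pi_n$, with windows $I_i\ni\xi_i$ of length at most $\varepsilon$. By Remark \ref{consistent},
\[
\int_0^T\phi_t\sd W^{n,\varepsilon}_t=\sum_iW_{\Delta_i}\frac1{|I_i|}\int_{I_i}\phi_t\,\dd t.
\]
As $\varepsilon\to0$, this converges almost surely to the left side of \eqref{riem1}. Likewise, $\mathcal I(\phi,\psi;W^{n,\varepsilon})$ converges to the left side of \eqref{riem2}. The factor $\frac12$ arises because $\{s<t\}$ covers half of $I_j\times I_j$.

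The two quantities are dominated by $\|\phi\|_\infty\sum_i|W_{\Delta_i}|$ and $\|\phi\|_\infty\|\psi\|_\infty(\sum_i|W_{\Delta_i}|)^2$, which have all moments by Corollary \ref{transfer}. We can therefore choose $\varepsilon_n$ so that both errors have $L^n(\Omega)$ norm at most $\frac1n$. By Lemma \ref{interp}, $(X,U,W^{n,\varepsilon_n})\to(X,U,W)$ admissibly, and Corollary \ref{transfer} completes the proof.
\end{proof}

\begin{corollary}\label{det}
Let $\phi$ be generated by $X$. Let $g$ be a deterministic continuous function of finite $\sigma$-variation, where $\sigma<\frac p2$. Then the sums $\sum_i\phi_{\xi_i}g_{\Delta_i}$ converge in $\Li$ as $\|\pi\|\to0$, to a limit which we denote by $\int_0^T\phi\,\dd g$. If $g^n$ are deterministic Lipschitz functions which are bounded in $\sigma$-variation and converge uniformly to $g$, then $\int_0^T\phi\,\dd g^n\to\int_0^T\phi\,\dd g$ in $\Li$.
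\end{corollary}

\begin{proof}
Let $\zeta$ be a standard normal variable independent of $X$. Then $W_t=\zeta g_{0,t}$ belongs to $\G$, and $W^n_t=\zeta g^n_{0,t}$ converges to it admissibly. By \eqref{riem1} and Corollary \ref{transfer}, both $\zeta\sum_i\phi_{\xi_i}g_{\Delta_i}$ and $\zeta\int\phi\,\dd g^n$ converge in $\Li$ to $\int\phi\sd W$. Multiply by $\zeta$ and take the conditional expectation given $X$.
\end{proof}

By Lemma \ref{interp}(ii), this applies to the variance $g(t)=R(t)$ of any real-valued process in $\G$.

\subsection{The two-dimensional integral}

\begin{proposition}\label{twoD}
Let $\phi$ and $\psi$ be $\R^e$-valued and generated by $X$. Let $W\in\G$ be real-valued and independent of $X$, with covariance $R$. Put
\[
\Theta(s,t)=\one_{[0,t)}(s)\ip{\phi_s-\phi_t}{\psi_t}.
\]
As the meshes of two tagged partitions tend to zero, the sums
\begin{equation}\label{2Dsum}
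\sum_{i,j}\Theta(\xi_i,\xi_j')\,R(\Delta_i\times\Delta_j')
\end{equation}
converge in $\Li$. Their limit satisfies
\begin{equation}\label{trace}
\int_{[0,T]^2}\Theta\,\dd R+\frac12\int_0^T\ip{\phi_t}{\psi_t}\dd R(t)=\E\big[\mathcal I(\phi,\psi;W)\,\big|\,X\big].
\end{equation}
If $p<3$, both integrals on the left are almost surely Young-Stieltjes integrals.
\end{proposition}

\begin{proof}
\emph{Step 1: a decomposition.} Take a sequence of pairs of tagged partitions with vanishing meshes. It is enough to show that \eqref{2Dsum} converges along it, since any two such sequences can be interlaced.

Let $W'^{n}$ and $W''^{n}$ be interpolations of $W$ along the two partitions of the $n$-th pair, with windows containing the tags. Consider
\begin{equation}\label{smoothed}
\E\Big[\int_0^T\!\!\int_0^T\Theta(s,t)\,\dd W'^{n}_s\,\dd W''^{n}_t\,\Big|\,X\Big].
\end{equation}
This is \eqref{2Dsum} with $\Theta(\xi_i,\xi_j')$ replaced by the average of $\Theta$ over a product of windows. The function $\Theta$ is continuous and $\|\Theta\|_\infty$ has all moments. We may thus choose the windows so short that \eqref{2Dsum} and \eqref{smoothed} differ by at most $\frac1n$ in $L^n(\Omega)$.

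Define
\[
c_t=\int_0^t\ip{\psi_u}{\sd\phi_u},\qquad A_{s,t}=\int_s^t\ip{\phi_{s,u}}{\sd\psi_u}.
\]
The path $c$ is generated by $X$, and $A$ is a sum of second-level coordinates of the lift of $(\phi,\psi)$. Integration by parts gives
\begin{equation}\label{split}
\Theta(s,t)=-c_{s,t}-A_{s,t},\qquad s<t.
\end{equation}
We treat the contributions of the two terms to \eqref{smoothed} separately.

\medskip\noindent\emph{Step 2: the first term.} By Fubini's theorem,
\[
-\iint_{s<t}c_{s,t}\,\dd W'^{n}_s\,\dd W''^{n}_t=\int_0^Tc_sW''^{n}_{s,T}\,\dd W'^{n}_s-\int_0^Tc_tW'^{n}_t\,\dd W''^{n}_t=\int_0^Tc_t\,\dd\big(W'^{n}_tW''^{n}_{t,T}\big).
\]
The conditional expectation given $X$ is $\int_0^Tc\,\dd g^n$, where $g^n(t)=\E[W'^{n}_tW''^{n}_{t,T}]$. The functions $g^n$ are Lipschitz. By Lemma \ref{interp}, they are bounded in $\sigma'$-variation for some $\sigma'<\frac p2$, and they converge uniformly to $g(t)=R([0,t]\times[t,T])$. By Corollary \ref{det}, this contribution converges in $\Li$ to $\int_0^Tc\,\dd g$.

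\medskip\noindent\emph{Step 3: the second term.} Put
\[
F^n_{s,t}=\iint_{s<u<v<t}A_{u,v}\,\dd W'^{n}_u\,\dd W''^{n}_v.
\]
We show that $F^n_{0,T}$ converges in $\Li$. Define
\begin{align*}
P^{1,n}_{s,t}&=W'^{n}_{s,t},&P^{2,n}_{s,t}&=\int_s^t\phi_{u,t}\,\dd W'^{n}_u,&P^{3,n}_{s,t}&=\int_s^tA_{u,t}\,\dd W'^{n}_u,\\
\bar P^{1,n}_{s,t}&=W''^{n}_{s,t},&\bar P^{2,n}_{s,t}&=\int_s^t\psi_{s,v}\,\dd W''^{n}_v,&\bar P^{3,n}_{s,t}&=\int_s^tA_{s,v}\,\dd W''^{n}_v.
\end{align*}
By Fubini's theorem and Remark \ref{consistent}, $P^{l,n}$ is a fixed linear function of the $l$-th level of the lift of $(W'^{n},\phi,\psi)$. The same is true of $\bar P^{l,n}$ and $(\phi,\psi,W''^{n})$. Apply Corollary \ref{transfer} to $(X,W'^{n})$ and, separately, to $(X,W''^{n})$. It shows that $P^{l,n}$ and $\bar P^{l,n}$ converge in $\frac pl$-variation in probability, and that their $\frac pl$-variations are bounded in $\Li$.

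For $u\le w\le v$ we have $A_{u,v}=A_{u,w}+\ip{\phi_{u,w}}{\psi_{w,v}}+A_{w,v}$. Integrating over $(u,v)\in[s,w]\times[w,t]$ gives
\begin{equation}\label{chen4}
F^n_{s,t}-F^n_{s,w}-F^n_{w,t}=\sum_{l=1}^3\ip{P^{l,n}_{s,w}}{\bar P^{4-l,n}_{w,t}}.
\end{equation}
For any two-parameter functions $P$ and $\bar P$, the quantity
\[
\Big(\|P\|_{\frac pl\var;[s,t]}\|\bar P\|_{\frac p{4-l}\var;[s,t]}\Big)^{p/4}
\]
is super-additive. Indeed, it is the geometric mean, with weights $\frac l4$ and $\frac{4-l}4$, of two super-additive functions. Also $F^n_{s,t}=O(|t-s|^2)$ for fixed $n$. Lemma \ref{sew} with $\theta=\frac4p$ therefore applies to $F^n$ and to $F^n-F^m$, and yields
\begin{align*}
|F^n_{0,T}|&\le C\sum_{l=1}^3\|P^{l,n}\|_{\frac pl\var}\|\bar P^{4-l,n}\|_{\frac p{4-l}\var},\\
|F^n_{0,T}-F^m_{0,T}|&\le C\sum_{l=1}^3\Big(\|P^{l,n}-P^{l,m}\|_{\frac pl\var}\|\bar P^{4-l,n}\|_{\frac p{4-l}\var}\\
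&\hspace{6em}+\|P^{l,m}\|_{\frac pl\var}\|\bar P^{4-l,n}-\bar P^{4-l,m}\|_{\frac p{4-l}\var}\Big).
\end{align*}
Thus $F^n_{0,T}$ is bounded in $\Li$ and Cauchy in probability. It converges in $\Li$, and so does its conditional expectation given $X$. This proves the convergence of \eqref{2Dsum}.

\medskip\noindent\emph{Step 4: the identity.} We use the re-balancing of terms from \cite{cl1}. Take both partitions equal to $\pi$, with left endpoints as tags, and write $R_{ij}=R(\Delta_i\times\Delta_j)$. We have
\[
\sum_{i<j}R_{ij}+\frac12R_{jj}=\frac12\big(R(t_{j+1})-R(t_j)\big)\qquad\text{for each }j.
\]
Hence the conditional expectation given $X$ of the left side of \eqref{riem2} equals
\[
\sum_{i,j}\Theta(t_i,t_j)R_{ij}+\frac12\sum_j\ip{\phi_{t_j}}{\psi_{t_j}}\big(R(t_{j+1})-R(t_j)\big).
\]
Letting $\|\pi\|\to0$ gives \eqref{trace}.

\medskip\noindent\emph{Step 5: the case $p<3$.} Since $\Theta(s,t)=\ip{\phi_{s\wedge t}-\phi_t}{\psi_t}$, we have
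\[
\Theta(\Delta\times[u,v])=\ip{\phi_{\Delta\cap[u,v]}}{\psi_v}+\ip{\phi_{\Delta\cap[0,u]}}{\psi_{u,v}},
\]
where an increment over the empty set is zero. Therefore $\|\Theta\|_p\le\|\phi\|_{p\var}(\|\psi\|_\infty+\|\psi\|_{p\var})$. The restrictions of $\Theta$ to the axes have finite $p$-variation as well. Both $R(\cdot,\cdot)$ and $R(\cdot)$ have finite $\sigma$-variation for some $\sigma<\frac p2$, and $\frac1p+\frac1\sigma>\frac3p>1$. Under these conditions the one- and two-dimensional Young-Stieltjes integrals exist \cite{young,towghi}. They agree with our integrals, being limits of the same sums.
\end{proof}

\section{Riemann sum approximation to the Skorohod integral}

Let $f\in\mathcal C^{k+1}_\pol(\R^e;\R^d)$. The paths
\begin{equation}\label{phipsi}
\phi^a_t=J_t^{-1}V_a(Y_t),\qquad\psi^a_t=J_t^{\top}\nabla f_a(Y_t),\qquad a=1,\dots,d,
\end{equation}
are $\mathcal C^k_\pol$ functions of $(Y,J,J^{-1})$, so they are generated by $X$. As in \cite{cl1}, we identify a process with an element of $\HH$ through the limit of its step function approximations.

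\begin{proposition}\label{skorohod}
As $\|\pi\|\to0$, the processes $u^\pi=\sum_if(Y_{t_i})\one_{\Delta_i}$ converge in $\mathbb D^{1,r}(\HH)$ for every $r<\infty$. Their limit, denoted by $f(Y)$, satisfies
\begin{equation}\label{copy}
\delta^X(f(Y))=\int_0^T\ip{f(Y_t)}{\sd\bX_t}-\sum_{a=1}^d\E\big[\mathcal I(\phi^a,\psi^a;\tilde X^a)\,\big|\,X\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $r\ge2$ and take partitions $\pi_n$ with vanishing mesh. A superscript $n$ indicates that $(X,\tilde X,\hat X)$ has been replaced by its piecewise-linear approximation along $\pi_n$. Put
\[
\Xi^a_t=\sum_{b=1}^d\ip{\int_0^t\phi^b_s\sd\tilde X^b_s}{\psi^a_t}.
\]
This path is generated by $(X,\tilde X)$.

\medskip\noindent\emph{Step 1: the derivative of $f(Y_t)$.} The variable $f_a(Y^n_t)$ is a $\mathcal C^1$ function of the finitely many increments $X^b_{\Delta_j}$. By Gronwall's lemma, this function and its gradient grow at most exponentially, uniformly in $t$. Hence $f_a(Y^n_t)\in\mathbb D^{1,r}$. By the chain rule, $\tilde X(\D f_a(Y^n_t))$ is the derivative of $f_a(Y^n_t)$ when the driver $X^n$ is perturbed in the direction $\tilde X^n$. Variation of constants gives
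\[
\tilde X\big(\D f_a(Y^n_t)\big)=\Xi^{a,n}_t.
\]
By Corollary \ref{transfer}, $f_a(Y^n_t)\to f_a(Y_t)$ and $\Xi^{a,n}_t\to\Xi^a_t$ in $\Li$. By \eqref{doubling}, the sequence $f_a(Y^n_t)$ is Cauchy in $\mathbb D^{1,r}$. Thus $f_a(Y_t)\in\mathbb D^{1,r}$ and $\tilde X(\D f_a(Y_t))=\Xi^a_t$.

\medskip\noindent\emph{Step 2: convergence of $u^\pi$.} By Step 1 and \eqref{riem1}, the following limits hold in $\Li$:
\begin{align}
\hat X(u^\pi)&=\sum_{a,i}f_a(Y_{t_i})\hat X^a_{\Delta_i}\to\sum_a\int_0^Tf_a(Y_t)\sd\hat X^a_t,\label{lim1}\\
(\tilde X\otimes\hat X)(\D u^\pi)&=\sum_{a,i}\Xi^a_{t_i}\hat X^a_{\Delta_i}\to\sum_a\int_0^T\Xi^a_t\sd\hat X^a_t.\label{lim2}
\end{align}
By \eqref{doubling}, $u^\pi$ is Cauchy in $\mathbb D^{1,r}(\HH)$.

\medskip\noindent\emph{Step 3: the divergence.} Consider the averaged step processes
\[
v^n=\sum_jv^n_j\one_{\Delta_j},\qquad v^n_j=\frac1{|\Delta_j|}\int_{\Delta_j}f(Y^n_t)\,\dd t.
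\]
As in Step 1, the components $v^{n,a}_j$ lie in $\mathbb D^{1,r}$, and $\tilde X(\D v^{n,a}_j)$ is the average of $\Xi^{a,n}$ over $\Delta_j$. Consequently,
\[
\hat X(v^n)=\sum_a\int_0^Tf_a(Y^n_t)\,\dd\hat X^{a,n}_t,\qquad(\tilde X\otimes\hat X)(\D v^n)=\sum_a\int_0^T\Xi^{a,n}_t\,\dd\hat X^{a,n}_t.
\]
By Corollary \ref{transfer}, these converge in $\Li$ to the limits in \eqref{lim1} and \eqref{lim2}. Applying \eqref{doubling} to $v^n-u^{\pi_n}$ shows that $v^n\to f(Y)$ in $\mathbb D^{1,r}(\HH)$. Hence $\delta^X(v^n)\to\delta^X(f(Y))$ in $L^r(\Omega)$.

For $F\in\mathbb D^{1,2}$ we have $\langle\D F,\one_{\Delta_j}e_a\rangle_{\HH}=\E[\tilde X(\D F)\tilde X^a_{\Delta_j}\,|\,X]$. So \eqref{ibp} gives
\[
\delta^X(v^n)=\int_0^T\ip{f(Y^n_t)}{\dd X^n_t}-\sum_a\E\Big[\int_0^T\Xi^{a,n}_t\,\dd\tilde X^{a,n}_t\,\Big|\,X\Big].
\]
The terms of $\Xi^{a,n}$ with $b\ne a$ do not contribute, because $\tilde X^a$ and $\tilde X^b$ are independent and centered. The last sum is thus $\sum_a\E[\mathcal I(\phi^{a,n},\psi^{a,n};\tilde X^{a,n})\,|\,X]$. A final application of Corollary \ref{transfer} proves \eqref{copy}.
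\end{proof}

\section{Conversion formula}

We can now prove the theorem stated in the introduction.

\begin{theorem}\label{mainthm}
Let $X\in\G(\rho,K)$ be $\R^d$-valued, where $1\le\rho<2$ and $K<\infty$. Put $k=\lfloor2\rho\rfloor+1$. Let $Y$ solve \eqref{rde} with $V_a\in\mathcal C^k_b(\R^e;\R^e)$, and let $f\in\mathcal C^{k+1}_\pol(\R^e;\R^d)$.
\begin{enumerate}
\item[(i)] $f(Y)\in\mathbb D^{1,r}(\HH)$ for all $r<\infty$.
\item[(ii)] Each integral against $R_a$ in \eqref{main} is the limit in $\Li$ of its Riemann-Stieltjes sums, along arbitrary tagged partitions, or pairs of tagged partitions, with vanishing mesh. If $\rho<\frac32$, it is almost surely a Young-Stieltjes integral.
\item[(iii)] Formula \eqref{main} holds almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $p\in(2\rho,k)$. Then $X\in\G$ and $k=\lfloor p\rfloor+1$, and $p<3$ if $\rho<\frac32$. Part (i) is contained in Proposition \ref{skorohod}. With the notation \eqref{phipsi},
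\[
\ip{\phi^a_t}{\psi^a_t}=\ip{\nabla f_a(Y_t)}{V_a(Y_t)},\qquad\Theta_a(s,t)=\one_{[0,t)}(s)\ip{\phi^a_s-\phi^a_t}{\psi^a_t}.
\]
Part (ii) therefore follows from Corollary \ref{det} and Proposition \ref{twoD}, with $W=\tilde X^a$. Substituting \eqref{trace} into \eqref{copy} gives (iii).
\end{proof}

If $V_a\in\mathcal C^{k+1}_b$ and $G\in\mathcal C^{k+2}_\pol(\R^e;\R)$, we may take $f_a=\ip{\nabla G}{V_a}$. The left side of \eqref{main} is then $G(Y_T)-G(y_0)$, and we obtain an It\^o-Skorohod formula for $Y$.

\begin{remark}\label{example}
The following processes are covered by Theorem \ref{mainthm} but not by \cite{cl1,cl2,st}. Let $B$ be fractional Brownian motion with $\frac14<H\le\frac13$, and put $\rho=\frac1{2H}$. Let $w$ be a continuous function with $w_0=0$ which has finite $\rho$-variation, but infinite $q$-variation for all $q<\rho$. Put $X_t=B_t+w_t\zeta$, where $\zeta$ is an independent standard Gaussian vector. The covariance of $X$ has finite 2D $\rho$-variation. Its Cameron-Martin space contains $we_1$, while its paths have infinite $p$-variation for $p<\frac1H$. Any pair of exponents for the paths and the Cameron-Martin space thus satisfies $\frac1p+\frac1q\le3H\le1$, so complementary Young regularity fails.
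\end{remark}

\subsection{Application to fractional Brownian motion}

Let $X$ be $d$-dimensional fractional Brownian motion with $\frac14<H<\frac12$. The covariance
\[
R(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big)
\]
of its components has finite 2D $\rho$-variation for $\rho=\frac1{2H}$, and $\bX$ is almost surely $\frac1p$-H\"older for $p>\frac1H$ \cite{fv10a,fv11}. Let $V$ and $f$ be as in Theorem \ref{mainthm}, take $p\in(\frac1H,k)$, and put $\Theta=\sum_a\Theta_a$. By \eqref{tamebound}, the lifts of generated paths are also $\frac1p$-H\"older. In this subsection, constants may depend on the sample path. We will repeatedly use that
\begin{equation}\label{expo}
\tfrac2p+2H>\tfrac4p>1.
\end{equation}

\begin{theorem}\label{fbm1}
Almost surely, the limit below exists and
\begin{align*}
\int_0^T\ip{f(Y_t)}{\sd\bX_t}&=\delta^X(f(Y))+H\sum_a\int_0^T\ip{\nabla f_a(Y_t)}{V_a(Y_t)}t^{2H-1}\,\dd t\\
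&\quad+H(2H-1)\lim_{\varepsilon\downarrow0}\int_\varepsilon^T\!\!\int_0^{t-\varepsilon}\Theta(s,t)(t-s)^{2H-2}\,\dd s\,\dd t.
\end{align*}
\end{theorem}

\begin{proof}
Since $R(t)=t^{2H}$, only the last term needs to be identified. Let $\mu$ have density $H(2H-1)(t-s)^{2H-2}$ on $\{s<t\}$. Take the uniform partition with step $\tau=T/n$. Then $R_{ij}=\mu(\Delta_i\times\Delta_j)$ for $i<j$. Put
\[
g(t)=R([0,t]\times[t,T])=\tfrac12\big(T^{2H}-t^{2H}-(T-t)^{2H}\big),
\]
so that $g_{\Delta_j}=\sum_{i>j}R_{ij}-\sum_{i<j}R_{ij}$. Summing \eqref{split} over $a$, write $\Theta(s,t)=-c_{s,t}-A_{s,t}$, where $c$ is continuous and $|A_{s,t}|\le C(t-s)^{2/p}$. Then
\[
\sum_{i,j}\Theta(t_i,t_j)R_{ij}=\sum_jc_{t_j}g_{\Delta_j}-\sum_{i<j}A_{t_i,t_j}\,\mu(\Delta_i\times\Delta_j).
\]
The first sum on the right tends to $\int_0^Tc\,\dd g$, because $g$ has bounded variation. In the second, the terms with $j=i+1$ contribute $O(\tau^{2/p+2H-1})$. If $j\ge i+2$ and $(s,t)\in\Delta_i\times\Delta_j$, then $t_j-t_i\le2(t-s)$, so $|A_{t_i,t_j}|\le C(t-s)^{2/p}$. This bound is $|\mu|$-integrable by \eqref{expo}. Dominated convergence gives
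\[
\int_{[0,T]^2}\Theta\,\dd R=\int_0^Tc\,\dd g-\iint_{s<t}A\,\dd\mu.
\]
On the other hand,
\[
-\iint_{t-s>\varepsilon}c_{s,t}\,\dd\mu=H\int_0^{T-\varepsilon}c_s\big((T-s)^{2H-1}-\varepsilon^{2H-1}\big)\dd s-H\int_\varepsilon^Tc_t\big(t^{2H-1}-\varepsilon^{2H-1}\big)\dd t.
\]
The terms containing $\varepsilon^{2H-1}$ cancel up to $O(\varepsilon^{2H})$, so this also tends to $\int_0^Tc\,\dd g$. As $A$ is $|\mu|$-integrable, the result follows.
\end{proof}

Finally, we turn to the pathwise question. In \cite{cl1,cl2}, the 2D Young-Stieltjes integral of $\Theta$ against $R$ is said to exist if the sums
\[
\Sigma(\pi,\pi')=\sum_{i,j}\Theta(t_i,t_j')\,R(\Delta_i\times\Delta_j')
\]
have a finite limit as $\|\pi\|\vee\|\pi'\|\to0$. For a fixed sample path, this limit is taken over all partitions, including those chosen in view of the path. Put $[V_a,V_b]=\nabla V_b\,V_a-\nabla V_a\,V_b$, and define $\kappa:\R^e\to\R^d$ by
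\[
\kappa_b=\sum_{a=1}^d\ip{\nabla f_a}{[V_a,V_b]}.
\]

\begin{theorem}\label{fbm2}
Let $\frac14<H\le\frac13$. Almost surely on the event that $\kappa(Y_t)\ne0$ for some $t\in[0,T]$, the 2D Young-Stieltjes integral of $\Theta$ against $R$ does not exist.
\end{theorem}

This event has probability one if $\kappa(y_0)\ne0$. An example in the setting of \cite{cl2} is $d=e=2$, $f(y)=y$, $y_0=0$, $V_1=(1,0)$ and $V_2=(\sin y^1,0)$, for which $\kappa_2(y)=\cos y^1$.

\begin{proof}
Put $\tau=\frac T{2n}$, $s_j=2j\tau$ and $m_j=s_j+\tau$. For $E\subset\{0,\dots,n-1\}$, let $\pi_E$ consist of $s_0,\dots,s_n$ and the points $m_j$ with $j\in E$. Let $O_n$ be the difference between the largest and the smallest of the numbers $\Sigma(\pi_E,\pi_{E'})$. If the integral exists, then $O_n\to0$.

\medskip\noindent\emph{Step 1: a deterministic lower bound.} Inserting $m_j$ into a one-dimensional sum $\sum_iF(t_i)G_{\Delta_i}$ changes it by $F_{s_j,m_j}G_{m_j,s_{j+1}}$. Applying this in both variables, we get
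\[
\Sigma(\pi_E,\pi_{E'})=\Sigma(\pi_\emptyset,\pi_\emptyset)+\sum_{i\in E}\alpha_i+\sum_{j\in E'}\beta_j+\sum_{i\in E,\,j\in E'}\gamma_{ij},
\]
where the coefficients do not depend on $E$ or $E'$, and
\[
\gamma_{ij}=\Theta([s_i,m_i]\times[s_j,m_j])\,R([m_i,s_{i+1}]\times[m_j,s_{j+1}]).
\]
In particular, $\gamma_{jj}=-\Theta(s_j,m_j)\tau^{2H}$.

Fix a set of indices $B$, and average $\Sigma(\pi_E,\pi_E)-\Sigma(\pi_E,\pi_{B\setminus E})$ over all $E\subset B$. The linear terms and the terms with $i\ne j$ cancel, and the average is $\frac12\sum_{j\in B}\gamma_{jj}$. Taking for $B$ the indices with $\gamma_{jj}>0$, or those with $\gamma_{jj}<0$, we obtain
\begin{equation}\label{osc}
O_n\ge\frac14\,\tau^{2H}\sum_j|\Theta(s_j,m_j)|.
\end{equation}

\noindent\emph{Step 2: expansion near the diagonal.} The first-order expansion of the RDE for $(Y,J^{-1})$ and Taylor's formula give
\[
\phi^a_{s,t}=-\sum_bJ_s^{-1}[V_a,V_b](Y_s)X^b_{s,t}+O(|t-s|^{2/p}).
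\]
Since $\phi^a$ and $\psi^a$ are $\frac1p$-H\"older, it follows that
\[
\Theta(s,t)=-\sum_a\ip{\phi^a_{s,t}}{\psi^a_t}=\ip{\kappa(Y_s)}{X_{s,t}}+O(|t-s|^{2/p}),\qquad s<t.
\]
With $\eta_j=\tau^{-H}X_{s_j,m_j}$, the bound \eqref{osc} becomes
\begin{equation}\label{osc2}
4O_n\ge\tau^{3H-1}\cdot\tau\sum_j|\ip{\kappa(Y_{s_j})}{\eta_j}|-C\tau^{2/p+2H-1}.
\end{equation}

\noindent\emph{Step 3: a law of large numbers.} The $\eta_j$ form a stationary sequence of standard Gaussian vectors. Their correlations do not depend on $n$ and tend to zero with the lag. Hence, for fixed $v\in\R^d$ and an interval $I\subset[0,T]$,
\[
\tau\sum_{j:\,s_j\in I}|\ip v{\eta_j}|\to\frac{|v|\,|I|}{\sqrt{2\pi}}\qquad\text{in }L^2(\Omega).
\]
Along a deterministic subsequence, this holds almost surely for all rational $v$ and all $I$ with endpoints in $T\mathbb Q$. In particular, $\tau\sum_j|\eta_j|$ stays bounded along it. Approximating $\kappa(Y)$ uniformly by step functions with such values and intervals, we find that, almost surely along the subsequence,
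\[
\tau\sum_j|\ip{\kappa(Y_{s_j})}{\eta_j}|\to\frac1{\sqrt{2\pi}}\int_0^T|\kappa(Y_t)|\,\dd t.
\]
The limit is positive on the event in the statement. Since $3H\le1$, \eqref{osc2} and \eqref{expo} show that $O_n$ does not tend to zero there.
\end{proof}

\appendix
\section{Proofs of the preliminary results}

\begin{proof}[Proof of Lemma \ref{interp}]
Piecewise-linear approximation multiplies the $\sigma$-variation of a path in a normed space by at most $3^{1-1/\sigma}$ \cite[Proposition 5.20]{fvbook}. The same holds for an interpolation, which is a non-decreasing time change of the piecewise-linear approximation. Let $R$ be the covariance of $W$. Fix a partition $\{\Delta'_j\}$, and apply this bound to the $\ell^\sigma$-valued path $s\mapsto(R([0,s]\times\Delta_j'))_j$. It follows that interpolating in the first variable multiplies the 2D $\sigma$-variation by at most $3$. Repeating the argument in the second variable gives $\|Q\|_\sigma\le9K$.

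At a time $t\in\Delta_i$, an interpolation is a deterministic convex combination of $W_{t_i}$ and $W_{t_{i+1}}$. Since $t\mapsto W_t$ is uniformly continuous in $L^2(\Omega)$, this completes the proof of (i).

For (ii), note that
\[
Q(t_{i+1},t_{i+1})-Q(t_i,t_i)=Q(\Delta_i\times[0,t_{i+1}])+Q([0,t_i]\times\Delta_i),
\]
and apply \eqref{rect} to each of the two families of rectangles; this observation also appears in \cite{liu}. Finally, $Q([0,t]\times[t,T])=Q(t,T)-Q(t,t)$, and $Q(\cdot,T)$ has $\sigma$-variation at most $\|Q\|_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
Fix $\gamma\in(p,k)$. We use the following results from \cite[Chapter 10]{fvbook}.
\begin{enumerate}
\item[(a)] Suppose that we adjoin to $\bz$ the solution of an RDE with $\mathrm{Lip}^\gamma$ vector fields, or the integral of a $\mathrm{Lip}^{\gamma-1}$ one-form. The resulting rough path is continuous in $\bz$. If the coefficients have norm at most $L$, where $L\ge1$, then its $p$-variation on $[s,t]$ is at most $C(\lambda\vee\lambda^p)$, where $\lambda=L\|\bz\|_{p\var;[s,t]}$.
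\item[(b)] The solution $\xi$ of a linear RDE driven by $\bz$ satisfies $|\xi_t|\le C(1+|\xi_s|)\exp(C\|\bz\|^p_{p\var;[s,t]})$.
\end{enumerate}

Let $z$ be Lipschitz and $\bz=S(z)$. Adjoin to $z$ first $y$ and then $\Pi=\sum_a\int_0^\cdot\nabla V_a(y)\,\dd x^a$. By (a), the lift of $(z,y,\Pi)$ has $p$-variation at most $C$ on each interval on which that of $\bz$ is at most $1$. We have $\dd J=\dd\Pi\,J$ and $\dd J^{-1}=-J^{-1}\dd\Pi$. So (b) bounds $J_tJ_s^{-1}$ and $J_sJ_t^{-1}$ by a constant for $s<t$ in such an interval. Multiplying over an optimal partition gives
\[
\sup_t\big(|J_t|+|J_t^{-1}|\big)\le\exp(CM(\bz)).
\]
We may thus cut off the linear vector fields outside a ball of this radius without changing the solution. The truncated fields have $\mathrm{Lip}^\gamma$ norm at most $\exp(CM(\bz))$. Then (a) and \eqref{Mbounds} give \eqref{tamebound} for $(z,y,J,J^{-1})$.

Next, suppose that $\Gamma$ satisfies \eqref{tamebound}. Then it stays in a ball of radius $\exp(CM(\bz))$. A one-form in $\mathcal C^{k-1}_\pol$, cut off outside this ball, has $\mathrm{Lip}^{\gamma-1}$ norm at most $\exp(CM(\bz))$, with a larger $C$. By (a), adjoining its integral preserves \eqref{tamebound}. So does passing to a subset of the coordinates.

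By \eqref{Mbounds}, the same cut-offs can be used for all drivers in a bounded set. Hence (a) provides the continuous extension to geometric rough paths. The bound \eqref{tamebound} passes to the extension by \eqref{Msemi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amn} E. Al\`os, O. Mazet and D. Nualart. Stochastic calculus with respect to Gaussian processes. \emph{Ann. Probab.} 29 (2001), 766--801.

\bibitem{borell} C. Borell. The Brunn-Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{cl1} T. Cass and N. Lim. A Stratonovich-Skorohod integral formula for Gaussian rough paths. \emph{Ann. Probab.} 47 (2019), 1--60. arXiv:1604.06846.

\bibitem{cl2} T. Cass and N. Lim. A Stratonovich-Skorohod formula for Volterra Gaussian rough paths. arXiv:1806.02219. Published as: Skorohod and rough integration for stochastic differential equations driven by Volterra processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).

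\bibitem{cll} T. Cass, C. Litterer and T. Lyons. Integrability and tail estimates for Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013), 3026--3050.

\bibitem{cq} L. Coutin and Z. Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122 (2002), 108--140.

\bibitem{fr} P. Friz and S. Riedel. Integrability of (non-)linear rough differential equations and integrals. \emph{Stoch. Anal. Appl.} 31 (2013), 336--358.

\bibitem{fv10a} P. Friz and N. Victoir. Differential equations driven by Gaussian signals. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 369--413.

\bibitem{fvbook} P. Friz and N. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{fv11} P. Friz and N. Victoir. A note on higher dimensional $p$-variation. \emph{Electron. J. Probab.} 16 (2011), 1880--1899.

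\bibitem{hjt} Y. Hu, M. Jolis and S. Tindel. On Stratonovich and Skorohod stochastic calculus for Gaussian processes. \emph{Ann. Probab.} 41 (2013), 1656--1693.

\bibitem{ina} Y. Inahama. Malliavin differentiability of solutions of rough differential equations. \emph{J. Funct. Anal.} 267 (2014), 1566--1584.

\bibitem{liu} Y. Liu. Riemann-Skorohod and Stratonovich integrals for Gaussian processes. arXiv:2502.06983, 2025.

\bibitem{nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, 2nd edition. Springer, 2006.

\bibitem{or} A. Ohashi and F. Russo. Rough paths and symmetric-Stratonovich integrals driven by singular covariance Gaussian processes. \emph{Bernoulli} 30 (2024), no. 2.

\bibitem{st} J. Song and S. Tindel. Skorohod and Stratonovich integrals for controlled processes. \emph{Stochastic Process. Appl.} 150 (2022), 569--595.

\bibitem{towghi} N. Towghi. Multidimensional extension of L. C. Young's inequality. \emph{J. Inequal. Pure Appl. Math.} 3 (2002), Article 22.

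\bibitem{young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}
\end{document}
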